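\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand\define[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[How Many Persistence Diagrams Determine a Polyhedron?]{How Many Persistence Diagrams Determine a Polyhedron?\\ A Polynomial Bound, and an Exponential Gap with Euler Curves}
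\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Persistent homology transform, Euler characteristic transform, geometric probing}

\begin{document}

\begin{abstract}
A polyhedron in $\R^d$ is determined by the persistence diagrams of its height functions. However, a vertex at which the polyhedron is nearly flat shows up in only a tiny set of directions, and known bounds on the number of diagrams needed grow like a power of the inverse flatness. We reduce this to a power of its logarithm. For fixed $d$, every polyhedron with $n$ vertices and $B$-bit coordinates is determined by $n^{O(1)}B^d$ adaptively chosen persistence diagrams, and a corresponding bound holds for real coordinates. No convexity, manifold or general position hypothesis is made. Earlier bounds were exponential in $B$. We also prove that the theorem fails for Euler curves: in $\R^3$, exponentially many are needed even for polyhedra with eight vertices. Thus the Persistent Homology Transform and the Euler Characteristic Transform, although both injective, differ exponentially in the number of directions they require.
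\end{abstract}

\maketitle

\section{Introduction}

This paper is about recovering a shape from finitely many topological scans. Given a compact polyhedron $L\subset\R^d$ and a direction $v$, one filters $L$ by height in the direction $v$ and records either the \define{persistence diagram} of the filtration or its \define{Euler curve}, the Euler characteristic of the sublevel set as a function of height. Letting $v$ vary gives the Persistent Homology Transform (PHT) and the Euler Characteristic Transform (ECT) of Turner, Mukherjee and Boyer~\cite{TMB}. Both transforms are injective in every dimension. This was deduced from Schapira's inversion formula~\cite{Schapira} by Ghrist, Levanger and Mai~\cite{GLM} and by Curry, Mukherjee and Turner~\cite{CMT}.

Any application uses finitely many directions, so one wants to know how many are enough. Curry, Mukherjee and Turner gave a finite answer for both transforms~\cite[Theorem 7.14]{CMT}. They assume that each vertex changes the topology of the sublevel sets for all directions in some ball of radius $\alpha$, and they locate the vertices by sampling a net of mesh about $\alpha$. The resulting bound is polynomial in $1/\alpha$. This is exponential in the number of digits needed to write the shape down. For example, the path through $(0,0)$, $(2^{B-1},1)$ and $(2^B,0)$ has $\alpha$ of order $2^{-B}$.

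There are two known ways around flat vertices. If $L$ is convex, a diagram is just a value of the support function, and $L$ can be found by geometric probing~\cite{DEY}. For general complexes one can change the measurement and use \emph{verbose} diagrams, which record every simplex of a triangulation whether or not it affects homology~\cite{Belton,FMMSW}. These are not invariants of the underlying shape. Sensitivity to flatness is singled out in~\cite{FMMSW} as the drawback of ordinary diagrams. The difficulty is that a nearly flat feature of a non-convex shape may be hidden in an unknown small region of the sphere, and all answers from outside that region are the same as if the feature were absent.

Our main result, Theorem~\ref{thm:main}, is that ordinary persistence diagrams can nevertheless find every such feature quickly. Let $\cP(d,n,\delta)$ be the class of polyhedra in the unit ball that have a triangulation with at most $n$ vertices, in which each vertex is either on, or at distance at least $\delta$ from, each affine subspace spanned by other vertices. Every polyhedron in the ball belongs to such a class, and $\log(1/\delta)$ plays the role of the number of digits. We give a deterministic adaptive strategy that determines every member of $\cP(d,n,\delta)$ from at most
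\[
n^{C}\,\bigl(\log(2/\delta)\bigr)^{d}
\]
directions, where $C$ depends only on $d$. For integer coordinates with $B$ bits this is $n^{O(1)}B^d$, a polynomial in the size of the shape's description. To our knowledge it is the first bound for general polyhedra and ordinary diagrams that is not exponential in $B$. We have not tried to make $C$ small, and the gain over~\cite{CMT} is entirely in the dependence on flatness.

The theorem needs persistence, and it needs adaptivity. Theorem~\ref{thm:euler} shows that for $d\ge3$ every adaptive strategy based on Euler curves needs at least a constant times $\delta^{-1/6}$ directions on $\cP(d,8,\delta)$. Proposition~\ref{prop:fixed} shows that a set of directions fixed in advance needs order $1/\delta$ elements, even with persistence diagrams. The bound of~\cite{CMT} treats the two transforms alike, and the comparison of descriptors by Fasy, Millman and Schenfisch~\cite{FMS} leaves open whether ordinary diagrams are strictly stronger than Euler curves in their sense. In the adaptive model we find an exponential gap.

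The strategy keeps a set $Y$ of known vertices. The heart of the proof is Proposition~\ref{prop:test}, which builds from $Y$ a short list of directions, one of which must reveal a new vertex if anything remains to be found. To prove it we slice $L$ repeatedly, parallel to hyperplanes spanned by $Y$, until the unknown part of $L$ is isolated from all such hyperplanes (Section~\ref{sec:slice}). In that slice it produces a long bar. Slices cannot be queried, but Lemma~\ref{lem:lift} lifts a long bar from a slice to many directions in a pencil, one dimension at a time. The directions obtained fill a definite fraction of a box whose position and shape can be guessed from $Y$ and at most $d$ binary exponents (Section~\ref{sec:test}). The last two steps, locating a vertex by the pigeonhole principle and interpolating the ECT once the vertices are known, follow~\cite{CMT}.

\section{Background on Piecewise Linear Morse Theory}\label{sec:background}

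Homology is taken over a fixed field. A \define{direction} is a non-zero linear functional, and its diagram consists of the persistence diagrams in all degrees. A \define{strategy} chooses each direction as a function of the previous answers, and eventually stops. It \define{determines} a class of shapes if the answers distinguish any two members of the class.

\begin{defn}
For $n\ge2$ and $0<\delta\le1$, let $\cP(d,n,\delta)$ be the class of subsets of the closed unit ball of $\R^d$ that are triangulated by a geometric simplicial complex with at most $n$ vertices, such that for every vertex $x$ and every non-empty set $S$ of vertices, either $x\in\aff S$ or $\dist(x,\aff S)\ge\delta$.
\end{defn}

\begin{ex}\label{ex:lattice}
If the vertices lie in $q^{-1}\Z^d$, then $\delta=(2q)^{-d}$ works. Indeed, a non-zero distance to a $k$-dimensional flat is the ratio of the volumes of two lattice parallelepipeds. The numerator is at least $q^{-k-1}$ and the denominator is at most $2^k$.
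\end{ex}

\subsection{Bars and visible cells}

Let $Z$ be a finite polytopal complex and $g$ an affine function. The \define{bars} of $g$ on $Z$ are the intervals $[\beta,\gamma)$, $\beta<\gamma\le\infty$, in the barcode of its sublevel sets. By an endpoint we mean a finite endpoint, and we call these the \define{critical values}. For $a<b$ put
\[
e(Z,g;a,b)=\dim H_*\bigl(Z\cap\{g\le b\},\,Z\cap\{g\le a\}\bigr).
\]
Write $T_pZ$ for the tangent cone at $p$. The \define{descending cone} at $p$ is $T_pZ\cap\{dg<0\}$. Acyclic means having the homology of a point, so the empty set is not acyclic. We use the following standard facts. For (M2) and (M3) see~\cite[\S2]{BB}.

\begin{enumerate}
\item[(M1)] The number $e(Z,g;a,b)$ counts the bars with exactly one endpoint in $(a,b]$.
\item[(M2)] Each sublevel set deformation retracts onto the union of the cells it contains. So critical values are heights of vertices, and which vertices have critical heights depends only on the ordering of the vertices by $g$, with ties.
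\item[(M3)] Suppose $g$ is non-constant on all edges at the vertices with heights in $(a,b]$. If the descending cones at these vertices are acyclic, then $e(Z,g;a,b)=0$. If there is exactly one such vertex and its descending cone is not acyclic, then $e(Z,g;a,b)>0$. The homotopy type of such a cone depends only on the signs of $dg$ on the edges at the vertex.
\item[(M4)] Let $Z=Z'\cup Z''$ be a union of compact polyhedra, and fix $g,a,b$. By Mayer--Vietoris, if $e(Z'\cap Z'')=0$ then $e(Z)=e(Z')+e(Z'')$, and if $e(Z)=0$ then $e(Z'\cap Z'')=e(Z')+e(Z'')$.
\item[(M5)] If $T_pZ$ is closed under adding positive multiples of a vector $u$ with $dg(u)<0$, then the descending cone is star-shaped about $u$, hence acyclic.
\end{enumerate}

The next definition is a piecewise linear form of normal Morse data~\cite{GM}.

\begin{defn}
The \define{normal cone} $N_\sigma$ of a cell $\sigma$ is the tangent cone at a relative interior point of $\sigma$, modulo the directions along $\sigma$. Its rays correspond to the cells of one higher dimension that contain $\sigma$. We call $\sigma$ \define{visible} if there is a linear functional $u$, non-zero on each ray, such that $N_\sigma\cap\{u<0\}$ is not acyclic.
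\end{defn}

A maximal cell is visible. So is a cell whose normal cone is a single ray.

Let $L$ be a simplicial complex and $s\colon\R^d\to\R^i$ an affine surjection. A value $c$ is \define{regular} if $s(\sigma)$ has non-empty interior for every simplex $\sigma$ that meets $s^{-1}(c)$. In that case $L\cap s^{-1}(c)$ is a polytopal complex whose cells are the \define{traces} $\sigma\cap s^{-1}(c)$, of dimension $\dim\sigma-i$. A simplex and its trace have isomorphic normal cones, so \emph{one is visible exactly when the other is}. The trace of an $i$-simplex $F$ is a vertex $x_F(c)$, and $x_F$ is an affine function of $c$. The set of simplices met by the slice is constant on any connected set of regular values.

\subsection{Steady functions}

From now on $d$ is fixed, and $C$ denotes a constant depending only on $d$ that may change from line to line. We write $X\lesssim X'$ for $X\le n^CX'$. A complex with $n$ vertices in $\R^d$ has at most $\kappa:=n^{d+1}$ simplices. Put $\theta=1/(1000\kappa)$.

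All rational functions below are quotients $p/q$ of polynomials whose degrees are bounded in terms of $d$. Such a function is \define{steady} on a box $Q=I_1\times\dots\times I_i$ if each of $p$ and $q$ is either the zero polynomial, or has no zero on $Q$ and varies in absolute value by a factor of at most $1+\theta$ on $Q$. To \define{shrink} a box is to replace it by a sub-box whose side lengths are $\gtrsim$ the original ones.

\begin{lem}\label{lem:steady}
\begin{enumerate}
\item Given $\lesssim1$ rational functions, any box can be shrunk so that all of them are steady.
\item If $h$ is steady on $Q$, then $|\partial_kh|\lesssim|h|/|I_k|$ on $Q$.
\item If $Q\subset[-9,9]^i$ has all sides of length at least $l$, where $l\le1$, and $\psi$ is an affine map to a Euclidean space, then $|\psi|\lesssim l^{-1}\sup_Q|\psi|$ on $[-9,9]^i$.
\end{enumerate}
\end{lem}

\begin{proof}
Rescale $Q$ to the unit cube, and normalize each non-zero numerator and denominator $p$ so that $\sup_Q|p|=1$. Their gradients are then bounded by $C$, by equivalence of norms. This gives (2). By the Remez inequality~\cite{BG}, the set $\{|p|\le\eta\}\cap Q$ has volume at most $C\eta^{1/D}$, where $D$ bounds the degree. So there is a point of $Q$ at which all the $|p|$ are $\gtrsim1$, and a small cube containing this point proves (1). For (3), bound the partial derivatives of $\psi$ by $2l^{-1}\sup_Q|\psi|$.
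\end{proof}

All sets of parameters that we measure are semialgebraic.

\section{Lifting a Bar from a Slice}\label{sec:lift}

In this section we show that a long bar on a hyperplane slice forces a long bar on the whole complex, for many functions in a pencil.

The idea is as follows. Fix a narrow window of heights around an endpoint of the bar, and cut the complex along the slice. For most members of the pencil, the homology of the slice in this window is divided between the left half and the right half. At one end of the pencil it all belongs to the left, and at the other end it all belongs to the right. A transfer requires something to happen on both sides at once. Known vertices cannot account for this, because no segment between two of them passes through the window.

\begin{lem}[Lifting Lemma]\label{lem:lift}
Let $N\ge100$. Let $Z$ be a polytopal complex with at most $N$ cells, let $Y$ be a set of at most $N$ points, and let $s,t$ be affine functions. Write $Z_c=Z\cap\{s=c\}$. Suppose that $t$ has a bar on $Z_0$ of length at least $1/N$ with endpoint $t_0$. Call a point of $\{s=0\}$ distant if $|t-t_0|\ge1/N$ there. Assume the following.
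\begin{enumerate}
\item[(P1)] We have $|s|\ge1/N$ at all vertices of $Z$ and all points of $Y$. Whenever $c$ is not the $s$-value of a vertex, $t$ is non-constant on each edge of $Z_c$.
\item[(P2)] Each edge of $Z$ that crosses $\{s=0\}$ at a point with $|t-t_0|\le1$ has $|dt/ds|\le N$.
\item[(P3)] There are closed intervals $G^-\subset[-N,0)$ and $G^+\subset(0,N]$, of length at least $1/N$, with this property. If a visible edge meets $\{s\in G^-\cup G^+\}$ and $s$ is non-constant on it, then its line crosses $\{s=0\}$ at a distant point.
\item[(P4)] If $y,y'\in Y$ and $\min G^-\le s(y)<0<s(y')\le\max G^+$, then the segment $[y,y']$ crosses $\{s=0\}$ at a distant point.
\end{enumerate}
Put $g_\lambda=t+\lambda s$ and $\eps=N^{-22}$. Let $\Omega$ be the set of $\lambda\in[-2N,2N]$ for which $g_\lambda$ has a bar on $Z$ of length at least $\eps$, with an endpoint that lies in $[t_0-1,t_0+1]$ and is at distance at least $\eps$ from $g_\lambda(Y)$. Then $\Omega$ has measure at least $\eps$.
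\end{lem}

\begin{proof}
We may assume that $t_0=0$. Put $\rho=N^{-10}$. Choose closed intervals $A\subset[-\rho,0)$ and $B\subset(0,\rho]$ of length $\rho/(2N)$ that contain no height of a vertex of $Z_0$. Fix $a\in A$ and $b\in B$. By (M1), $e_0:=e(Z_0,t;a,b)\ge1$.

\smallskip
\emph{Step 1: finding a transfer.} Call $\lambda$ \emph{idle} if no vertex of $Z$ has its $g_\lambda$-value in $[-\rho,\rho]$. By (P1), the non-idle values have measure at most $2\rho N^2$. Put $Z^\pm=Z\cap\{\pm s\ge0\}$ and $e^\pm(\lambda)=e(Z^\pm,g_\lambda;a,b)$. For idle $\lambda$ we have $e(Z,g_\lambda;a,b)=0$, so (M4) gives
\[
e^+(\lambda)+e^-(\lambda)=e_0 .
\]
Suppose $\lambda<-N$ is idle. The vertices of $Z^+$ with heights in $(a,b]$ are vertices of $Z_0$. At each of them, by (P2), $g_\lambda$ decreases as we move into $\{s>0\}$ along the corresponding edge of $Z$. So (M5) and (M3) give $e^+(\lambda)=0$. In the same way $e^-(\lambda)=0$ for idle $\lambda>N$.

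We can pass from an idle value in $[-N-1,-N)$ to one in $(N,N+1]$ through idle values, in steps of at most $5\rho N^2$. So there is an interval $I=[\lambda',\lambda'']\subset[-2N,2N]$ of length at most $5\rho N^2$, with idle endpoints, such that
\begin{equation}\label{eq:transfer}
e^+(\lambda')\ne e^+(\lambda'')\qquad\text{and}\qquad e^-(\lambda')\ne e^-(\lambda'').
\end{equation}

\smallskip
\emph{Step 2: choosing a side and truncating it.} At a point with $|s|\le N$, the value of $g_\lambda$ varies by at most $5\rho N^3$ as $\lambda$ runs over $I$. Suppose two points $y,y'$ as in (P4) each had $|g_\lambda|\le2\rho$ for some $\lambda\in I$. Then $|g_{\lambda'}|<1/N$ on all of $[y,y']$, contrary to (P4). So, after replacing $s$ by $-s$ if necessary, we have
\begin{equation}\label{eq:side}
|g_\lambda(y)|>2\rho\quad\text{for all $\lambda\in I$ and all $y\in Y$ with $0<s(y)\le\max G^+$.}
\end{equation}

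Choose $R\in G^+$ at distance at least $N^{-4}$ from the $s$-values of the vertices of $Z$ and of the points of $Y$, and such that $|g_{\lambda'}|>6\rho N^3$ at the point $s=R$ of each line in (P3). The first condition excludes a set of measure at most $4N^{-3}$. On each line in (P3), $g_{\lambda'}$ is an affine function of $s$ with absolute value at least $1/N$ at $0$. If it drops to $6\rho N^3$ on $(0,N]$, its slope has absolute value at least $1/(2N^2)$. So the second condition excludes measure at most $24N^{-4}$ in total, and $R$ exists.

For $\lambda\in I$, no vertex of $Z_R$ with height in $[-\rho,\rho]$ is the trace of a visible edge. By (P1) and (M3),
\begin{equation}\label{eq:cut}
e(Z_R,g_\lambda;a',b')=0\qquad\text{for $\lambda\in I$ and $-\rho\le a'<b'\le\rho$.}
\end{equation}
Let $P=Z\cap\{0\le s\le R\}$. We draw two consequences from \eqref{eq:cut} and (M4). First, if $\lambda\in I$ is idle, then the summand $Z\cap\{s\ge R\}$ of $Z$ contributes nothing, and so
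\begin{equation}\label{eq:idle}
e(P,g_\lambda;a,b)=e^+(\lambda).
\end{equation}
Second, if $[a',b']$ lies in $A$ or in $B$, then $e$ vanishes on both $Z_0$ and $Z_R$, and so
\begin{equation}\label{eq:summand}
e(P,g_\lambda;a',b')\le e(Z,g_\lambda;a',b')\qquad\text{for all }\lambda\in I.
\end{equation}

\smallskip
\emph{Step 3: little happens on $P$ in the margins.} Suppose that $\Omega$ has measure less than $\eps$. Call $\lambda\in I$ \emph{good} if $\lambda\notin\Omega$ and $|g_\lambda(x)-g_\lambda(y)|>10N\eps$ for every vertex $x$ of $P$ with $s(x)>0$ and every $y\in Y$ with $s(y)\notin(0,R)$. For these pairs $|s(x)-s(y)|\ge N^{-4}$. Hence the values in $I$ that are not good have measure at most $21N^7\eps$.

For good $\lambda$, let $X_\lambda$ be the union of the closed intervals of radius $2\eps$ around the $g_\lambda$-values of the vertices of $Z$ and of $P$. It has measure at most $8N\eps$. We claim that
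\begin{equation}\label{eq:margin}
e(P,g_\lambda;a',b')=0\quad\text{if $a'<b'$ both lie in $A\setminus X_\lambda$ or both lie in $B\setminus X_\lambda$.}
\end{equation}
It is enough to prove that $e(P,g_\lambda;\cdot,\cdot)$ vanishes across each component $J$ of $X_\lambda$ inside $[a',b']$. This is clear unless $J$ contains the height of a vertex $x$ of $P$. In that case $s(x)>0$, by the choice of $A$ and $B$. Then $g_\lambda(Y)$ is at distance at least $\eps$ from $J$, by \eqref{eq:side} and goodness. A bar of $Z$ with exactly one endpoint in $J$ would have length at least $2\eps$, and would put $\lambda$ in $\Omega$. So there is no such bar, and (M1) and \eqref{eq:summand} prove the claim.

By \eqref{eq:summand}, the claim also holds for idle $\lambda\in I$ with $X_\lambda=\varnothing$. For good or idle $\lambda\in I$ we can therefore define
\[
e_P(\lambda)=e(P,g_\lambda;a',b'),\qquad a'\in A\setminus X_\lambda,\quad b'\in B\setminus X_\lambda,
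\]
and the result does not depend on $a'$ and $b'$.

\smallskip
\emph{Step 4: no transfer is possible.} We can pass from $\lambda'$ to $\lambda''$ through good values in steps of at most $50N^7\eps$. Let $\lambda<\mu$ be consecutive values. On $P$ we have $g_\lambda\le g_\mu\le g_\lambda+\gamma$, where $\gamma=50N^8\eps$. A seventh of $A$ is longer than both $\gamma$ and $16N\eps$. So there are $a_1<a_2<a_3<a_4$ in $A\setminus(X_\lambda\cup X_\mu)$ with gaps at least $\gamma$. They give inclusions
\[
P\cap\{g_\mu\le a_1\}\subset P\cap\{g_\lambda\le a_2\}\subset P\cap\{g_\mu\le a_3\}\subset P\cap\{g_\lambda\le a_4\}.
\]
By \eqref{eq:margin}, both composites of two consecutive inclusions are isomorphisms on homology. Hence so is the middle inclusion. The same argument applies in $B$, and the five lemma gives $e_P(\lambda)=e_P(\mu)$. Thus $e_P(\lambda')=e_P(\lambda'')$, which contradicts \eqref{eq:transfer} and \eqref{eq:idle}.
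\end{proof}

\section{Isolating the Unknown Part of a Polyhedron}\label{sec:slice}

In this section and the next, we fix $L\in\cP(d,n,\delta)$ with a triangulation as in the definition, and a set $Y$ of vertices that affinely spans $\R^d$.

A \define{$Y$-flat} is the affine hull of a non-empty subset of $Y$. Let $\cA$ be the set of affine functions with unit gradient whose zero set is a $Y$-flat. Every proper $Y$-flat is an intersection of such zero sets. Each $\ell\in\cA$ satisfies $|\ell|\le2$ on $L$, and at each vertex either $\ell=0$ or $|\ell|\ge\delta$.

\begin{defn}
A simplex of $L$ is \define{unexplained} if it is visible and its affine hull is not a $Y$-flat.
\end{defn}

An unexplained simplex has dimension at most $d-1$. The unexplained vertices are the visible vertices outside $Y$. For $s_1,\dots,s_j\in\cA$ and $c\in\R^j$ we write
\[
W^i_c=\{s_1=c_1,\dots,s_i=c_i\},\qquad L^i_c=L\cap W^i_c\qquad(0\le i\le j),
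\]
and we omit the superscript when $i=j$.

\begin{prop}\label{prop:frame}
Suppose $L$ has an unexplained simplex. Then there exist
\begin{itemize}
\item an integer $0\le j\le d-1$ and $s_1,\dots,s_j\in\cA$ with independent gradients;
\item scales $r_k\in[(\delta/n)^C,2]$ for $1\le k\le j$;
\item intervals $I_k\subset[r_k/2,r_k]$ and $G_k^\pm\subset\pm[2r_k,4r_k]$ of length $\gtrsim r_k$,
\end{itemize}
such that the following hold for all $c\in Q=I_1\times\dots\times I_j$.
\begin{enumerate}
\item[(F1)] For each $k$, the value $(c_1,\dots,c_k)$ is regular for $(s_1,\dots,s_k)$.
\item[(F2)] Some unexplained simplex meets $W_c$.
\item[(F3)] For each $k$, no unexplained simplex meets $W^{k-1}_c\cap\{s_k\in G_k^-\cup G_k^+\}$.
\item[(F4)] For each $\ell\in\cA$, the trace on $W_c$ of each unexplained simplex is either contained in $\{\ell=0\}$ or disjoint from it.
\end{enumerate}
Moreover, if $F$ is a $j$-simplex meeting $W_c$, and $\ell\in\cA$ does not vanish identically on $F$, then $|\ell(x_F(c))|\ge(\delta/n)^C$.
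\end{prop}

\begin{proof}
We start with $j=0$, where $Q$ is a point and (F1)--(F3) hold, and we increase $j$ until (F4) holds too. Shrinking $Q$ preserves all the conditions.

Suppose (F1)--(F3) hold for some $j$. Shrink $Q$ so that all the functions $\ell(x_F(c))$ are steady. If $\ell$ does not vanish identically on $F$, then $|\ell|\ge\delta$ at a vertex of $F$, and this vertex is the value of the affine map $x_F$ at a point of $[-2,2]^j$. Lemma~\ref{lem:steady}(3) and steadiness now give the last assertion of the proposition. By steadiness, (F4) holds either for all $c\in Q$ or for none. In the first case we stop. This happens at the latest when $j=d-1$, since the traces in (F4) are then points.

Otherwise (F4) fails for some $\ell$, which is therefore non-constant on $W_c$. For each unexplained simplex $\sigma$ meeting the slices, let $J_\sigma(c)$ be the interval $\ell(\sigma\cap W_c)$. Fix $c^*\in Q$ and put $\eta=10\theta$. One of the intervals $J_\sigma(c^*)$ contains $0$ and has positive length. So there is a largest $r>0$ such that some $J_\sigma(c^*)$ contains $[(1-\eta)r,r]$ or its negative. Changing the sign of $\ell$ if necessary, assume that it contains $[(1-\eta)r,r]$. By maximality, $r$ is the upper endpoint of this interval, so $r=\ell(x_F(c^*))$ for some $F$. Hence $(\delta/n)^C\le r\le2$.

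Put $s_{j+1}=\ell$, $r_{j+1}=r$ and $I_{j+1}=[(1-\eta/2)r,(1-\eta/4)r]$. By steadiness, the same $J_\sigma(c)$ contains $I_{j+1}$ for all $c\in Q$. This gives (F2).

By the maximality of $r$, every $J_\sigma(c^*)$ meets $[3r/2,5r]$ in length less than $5\eta r$. By steadiness, for each $\sigma$ the set $[2r,4r]\cap\bigcup_cJ_\sigma(c)$ lies in an interval of length $6\eta r$. There are at most $\kappa$ simplices and $6\eta\kappa<1/10$. So $[2r,4r]$ contains a closed interval $G^+_{j+1}$ of length $r/(2\kappa)$ that misses all these sets. We choose $G^-_{j+1}$ in the same way. This gives (F3).

Finally, the non-regular values of $(s_1,\dots,s_{j+1})$ lie in at most $\kappa$ hyperplanes. We avoid them by shrinking $Q\times I_{j+1}$ so that their equations are steady. This gives (F1).
\end{proof}

We keep these data and look inside the slice $W_c$. The functions in $\cA$ cut $W_c$ into relatively open convex sets on which each of them has a constant sign. We call these sets \define{regions}, and we call the zero-dimensional ones \define{nodes}. The gradients of the functions in $\cA$ span $\R^d$. So the closure of each region is a polyhedron containing no line, and its vertices are nodes. Condition (F4) says that the trace of each unexplained simplex is a compact subset of a single region.

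Let $\cD$ be the set of lines through the origin that are common kernels of the linear parts of $d-1$ members of $\cA$. Every one-dimensional region is parallel to a line in $\cD$. A \define{chamber} is a connected component of the set of linear functionals that vanish on no line in $\cD$.

\begin{defn}
A functional $v$ \define{exposes} a vertex $p$ of $L_c$ if $e(L_c,v;a,b)>0$ whenever $a<v(p)<b$ and $[a,b]$ contains the height of no node other than $p$.
\end{defn}

\begin{lem}\label{lem:base}
For almost every $c\in Q$, one of the following holds. Here $v$ ranges over the functionals that lie in a chamber and are non-constant on every edge of $L_c$.
\begin{enumerate}
\item[(a)] For every $v$, either $v$ or $-v$ exposes a vertex of $L_c$ that is not a node.
\item[(b)] There are a chamber and a node $p$, which is the trace of an unexplained simplex, such that every $v$ in this chamber exposes $p$.
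\end{enumerate}
In both cases the exposed vertex is $x_F(c)$ for a $j$-simplex $F$ whose affine hull is not a $Y$-flat.
\end{lem}

\begin{proof}
The last assertion follows from the others, because a $j$-dimensional $Y$-flat transverse to $W_c$ meets it in a node. After discarding finitely many proper affine subspaces of values $c$, we may assume that two simplices whose non-empty traces have the same affine hull have the same affine hull themselves. Call a region \emph{split} if $L_c$ meets it but does not contain it.

\smallskip
\emph{Case 1: some region is split.} Let $\tau$ be a split region of largest dimension $k\ge1$. Any other region whose closure contains $\tau$ is not split, and it is not contained in the closed set $L_c$. So it misses $L_c$. Hence $L_c\cap\tau$ is open in $L_c$, and every cell of $L_c$ that meets $\tau$ lies in $\aff\tau$.

Let $\Gamma$ be the frontier of $L_c\cap\tau$ in $\tau$. We claim that $\Gamma$ is compact. Let $z\in\Gamma$. If no $k$-cell contains $z$, then $z$ lies in a maximal cell of dimension less than $k$. If some $k$-cell contains $z$, then the $k$-cells do not cover a neighborhood of $z$ in $\tau$, so $z$ lies in a $(k-1)$-cell that is a face of exactly one $k$-cell. In both cases $z$ lies in a visible cell $\sigma$ of dimension less than $k$. A $Y$-flat that meets $\tau$ contains $\tau$, so $\sigma$ is the trace of an unexplained simplex. By (F4), $\sigma\subset\tau$. Thus $\Gamma$ is a closed subset of $\tau$ contained in a compact subset of $\tau$, which proves the claim.

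If $k\ge2$, then $\tau\setminus\conv\Gamma$ is connected, so it is either contained in $L_c$ or disjoint from it. If $k=1$, the same is true of each of the two ends of $\tau$. So, after replacing $v$ by $-v$ if necessary, one of the following holds.
\begin{enumerate}
\item[(i)] The set $L_c\cap\tau\cap\{v\le b\}$ is compact for every $b<\sup_\tau v$.
\item[(ii)] The set $O=\tau\setminus L_c$ has compact closure in $\tau$.
\end{enumerate}
In case (i), let $p$ minimize $v$ on $L_c\cap\tau$. In case (ii), let $p$ maximize $v$ on $\overline O$. Near a relative interior point of a cell, $L_c$ is invariant under translation along that cell, and $v$ is non-constant on every cell of positive dimension. So $p$ is a vertex of $L_c$. It lies in $\tau$, so it is not a node.

Suppose that $a<v(p)<b$ and that $[a,b]$ contains no height of a node. Then $b<\sup_\tau v$, because this supremum is either infinite or the height of a node.

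In case (i), the set $L_c\cap\tau\cap\{v\le b\}$ is non-empty, open and closed in $L_c\cap\{v\le b\}$, and it misses $\{v\le a\}$. So $e(L_c,v;a,b)>0$.

In case (ii), put $S=\{a<v\le b\}$ and $L^+=L_c\cup O$. Then $L^+$ is compact and $\tau$ is open in $L^+$. The number $e(L_c,v;a,b)$ is the dimension of the compactly supported cohomology of $L_c\cap S$, and we have an exact sequence
\[
H^{k-1}_{\mathrm{cpt}}(L_c\cap S)\to H^k_{\mathrm{cpt}}(O\cap S)\to H^k_{\mathrm{cpt}}(L^+\cap S).
\]
The middle group is non-zero, because $O\cap S$ is a non-empty open subset of $\tau$. The second map factors through $H^k_{\mathrm{cpt}}(\tau\cap S)$. This group vanishes, because $\tau\cap S$ is a connected $k$-manifold with non-empty boundary. So the first group is non-zero. This proves (a).

\smallskip
\emph{Case 2: no region is split.} Now $L_c$ is a union of bounded regions. Their closures form a second polytopal decomposition of $L_c$, whose vertices are nodes. Let $\sigma$ be the trace of an unexplained simplex, which exists by (F2), and let $\tau$ be the region containing it. The tangent cone $T$ of $L_c$ is the same at all points of $\tau$, and it is invariant under translation along $\tau$.

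Since $\sigma$ is visible, there is a functional $u$, constant along $\sigma$, such that $T\cap\{u<0\}$ is not acyclic. This remains true for all nearby functionals that are constant along $\sigma$. By (M5), $T$ can therefore be invariant only in directions along $\sigma$. It follows that $\aff\tau=\aff\sigma$, and that every cell whose relative interior meets $\tau$ lies in this flat. So $\tau$ is covered by cells $\sigma'$ with $\aff\sigma'=\aff\sigma$ and tangent cone $T$. These cells are visible, and by the choice of $c$ they are traces of unexplained simplices. By (F4) they lie in $\tau$. Hence $\tau$ is compact, so it is a node $p$, and $\sigma=\{p\}$.

Extend $u$ to $\R^d$ and perturb it into a chamber. For all $v$ in that chamber, the signs of $v$ on the edges of the second decomposition at $p$ are the same. By (M3), applied to that decomposition, each such $v$ exposes $p$. This proves (b).
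\end{proof}

\begin{rmk}[Why Euler curves do not suffice]
In case (i) above, the isolated piece of the slice is detected by $H_0$. Its Euler characteristic may well be zero. Section~\ref{sec:lower} turns this into a lower bound.
\end{rmk}

\section{A Short List of Test Directions}\label{sec:test}

We now build a list of directions from $Y$, $n$ and $\delta$ alone. It has three ingredients.

The first records how $Y$ appears in successive slices. Fix $s_1,\dots,s_j\in\cA$ with independent gradients. A \define{sheet of level $i$} is a rational map $y$ of $(c_1,\dots,c_i)$ with $y(c)\in W_c^i$, defined recursively as follows.
\begin{itemize}
\item The sheets of level $0$ are the points of $Y$.
\item If $E$ is an $i$-dimensional $Y$-flat on which $(s_1,\dots,s_i)$ is injective, then $c\mapsto E\cap W^i_c$ is a \emph{flat} sheet of level $i$.
\item If $y',y''$ are sheets of level $i-1$ and $s_i\circ y'\not\equiv s_i\circ y''$, then the point of $W_c^i$ on the line through $y'(c)$ and $y''(c)$ defines a sheet of level $i$. Its \emph{parents} are $y'$ and $y''$.
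\end{itemize}
A \define{node map} is a map $c\mapsto E\cap W_c$, where $E$ is a $j$-dimensional intersection of zero sets of members of $\cA$ on which $(s_1,\dots,s_j)$ is injective. The values of the node maps at $c$ are the nodes of $W_c$. A \define{marker} is a node map or a sheet of level $j$. There are $\lesssim1$ sheets and markers, and their degrees are bounded in terms of $d$. For a functional $v$, let
\[
\Phi_v=\{v\circ y: y\text{ a marker}\}\cup\{2\},
\]
where $2$ denotes the constant function.

The second ingredient is a supply of generic functionals. Let $M\lesssim1$ be an upper bound for $|\cD|+d\kappa+\kappa\cdot\#\{\text{markers}\}$, valid for all $j$ and all $s_1,\dots,s_j$. Let $\cV_1$ be a centrally symmetric set of $\lesssim1$ unit functionals with the following property: for any $M$ non-zero vectors $z$, some $v\in\cV_1$ satisfies $|v(z)|\gtrsim|z|$ for all of them. A net of mesh $1/(CM)$ in the sphere will do, because a band of width $\eta$ around an equator has measure at most $C\eta$. Let $\cV_2$ consist of $dM$ functionals of norm at most $1$ from each chamber, chosen so that any $d$ from the same chamber are independent. For any chamber and any $M$ non-zero vectors, some $v\in\cV_2$ in that chamber vanishes on none of them. Put $\cV=\cV_1\cup\cV_2$.

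The third ingredient is a list of scales. Let $C_0$ be a sufficiently large constant depending only on $d$.

\begin{defn}
The \define{test set} $V(Y)$ consists of all the well-defined non-zero functionals
\begin{equation}\label{eq:test}
v+\sum_{k=1}^j\Bigl(\mu_k\frac{w}{c^\circ_k}-\partial_k\varphi(c^\circ)\Bigr)\,ds_k,
\end{equation}
where
\begin{itemize}
\item $0\le j\le d-1$, the functions $s_1,\dots,s_j\in\cA$ have independent gradients, $v\in\cV$ and $\varphi\in\Phi_v$;
\item each $c^\circ_k$ has the form $m2^{-q}$ for integers $1\le m\le n^{C_0}$ and $0\le q\le C_0\log(n/\delta)$;
\item $w$ is a power of two that lies in $[(\delta/n)^{C_0},1]$, or in $(D/8,D/4]$ for a number $D=|\varphi'(c^\circ)-\varphi''(c^\circ)|$ with $\varphi',\varphi''\in\Phi_v$;
\item each $\mu_k$ lies in $n^{-C_0}\Z\cap[-n^{C_0},n^{C_0}]$.
\end{itemize}
\end{defn}

Only the $j+1\le d$ binary exponents depend on $\delta$. Hence
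\begin{equation}\label{eq:size}
|V(Y)|\lesssim\bigl(\log(2/\delta)\bigr)^d .
\end{equation}

\begin{prop}\label{prop:test}
If $L$ has an unexplained simplex, then some $u\in V(Y)$ has a critical value on $L$ that is not in $u(Y)$.
\end{prop}

\begin{proof}
Take the data of Proposition~\ref{prop:frame}. Throughout, $F$ denotes a $j$-simplex that meets the slices $W_c$. Shrink $Q$ so that the following functions are steady:
\begin{itemize}
\item the differences $s_i\circ y'-s_i\circ y''$ and the functions $s_i\circ y'\pm9$, for all sheets $y',y''$ of level $i-1<j$;
\item the functions $\dist(y(c),\aff F)^2$, for all sheets $y$ and all $F$;
\item the functions $v\circ x_F-\varphi$, for all $v\in\cV$, $\varphi\in\Phi_v$ and $F$.
\end{itemize}
In particular, all sheets are defined on $Q$. We declare sheets of level $0$ and flat sheets to be \emph{active}. A sheet of level $i$ with parents is active if both parents are active and satisfy $|s_i|\le9$ on all of $Q$. Node maps also count as active markers. Let $Y^i_c$ be the set of values at $c$ of the active sheets of level $i$, so that $Y^0_c=Y$.

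\smallskip
\emph{Step 1: choosing $v$ and $F$.} For $c\in Q$, consider the following non-zero vectors, of which there are at most $M$:
\begin{itemize}
\item a vector on each line in $\cD$;
\item for $0\le i\le j$, and each $(i+1)$-simplex on which $(s_1,\dots,s_i)$ has rank $i$, a vector spanning the kernel along that simplex;
\item the non-zero differences $x_F(c)-y(c)$, for all $F$ and all markers $y$.
\end{itemize}
For almost every $c$, Lemma~\ref{lem:base} provides $v\in\cV$ and $F$ such that $v$ vanishes on none of these vectors, $v$ exposes $x_F(c)$, and $\aff F$ is not a $Y$-flat. In case (a) we take $v\in\cV_1$, with $|v(z)|\gtrsim|z|$ for all these vectors. In case (b) we take $v\in\cV_2$. By the pigeonhole principle, the same case and the same $v$ and $F$ occur for all $c$ in a subset $Q^*\subset Q$ of relative measure $\gtrsim1$. We fix them, and put $E=\aff F$ and $f=v\circ x_F$.

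\smallskip
\emph{Step 2: $F$ is not too close to the markers.} We claim that each active sheet either takes all its values in a $Y$-flat contained in $E$, or stays at distance at least $(\delta/n)^C$ from $E$ on $Q$. We use induction on the level.

At level $0$ this is the definition of $\cP(d,n,\delta)$. Consider a flat sheet whose flat is not contained in $E$. That flat contains a point of $Y$ at distance at least $\delta$ from $E$, and this point is the value of the sheet somewhere in $[-2,2]^i$. Lemma~\ref{lem:steady}(3) and steadiness give the claim. Now consider a sheet with parents. If both parents take values in $Y$-flats inside $E$, then the sheet takes values in the span of these flats. Otherwise one parent is at distance at least $(\delta/n)^C$ from $E$. For fixed $c_1,\dots,c_{i-1}$, the sheet is an affine function of $c_i$ that passes through this parent at some $c_i\in[-9,9]$. Again Lemma~\ref{lem:steady}(3) and steadiness give the claim.

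The first alternative is impossible at level $j$. The $Y$-flat would map onto $\R^j$ under $(s_1,\dots,s_j)$, so it would equal $E$. Next, if $y\ne x_F$ is a node map, then some $\ell\in\cA$ vanishes on its flat but not on $F$, and the last assertion of Proposition~\ref{prop:frame} applies. We conclude that $x_F$ is not an active sheet, and that
\begin{equation}\label{eq:separated}
|x_F(c)-y(c)|\ge(\delta/n)^C\quad\text{on $Q$, for every active marker $y\ne x_F$.}
\end{equation}
In case (b), this shows that $x_F$ is itself a node map.

\smallskip
\emph{Step 3: choosing the scales.} Since $|I_k|\gtrsim r_k\ge(\delta/n)^C$, the box $Q$ contains a point $c^\circ$ of the form allowed in \eqref{eq:test}. Consider the constant function $2$ together with the functions $v\circ y$, where $y\ne x_F$ is an active marker. Among these, let $\varphi$ minimize $|f(c^\circ)-\varphi(c^\circ)|$, and let $D$ be the minimum. By \eqref{eq:separated}, the choice of $v$, and steadiness, we have $0<D\le3$. Let $w$ be the power of two in $(D/8,D/4]$.

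This value of $w$ is allowed in \eqref{eq:test}. In case (a), \eqref{eq:separated} gives $D\ge(\delta/n)^C$. In case (b), $f$ itself belongs to $\Phi_v$. Steadiness and Lemma~\ref{lem:steady}(2) give
\begin{gather}
|f-v\circ y|\ge2w\quad\text{on $Q$, for every active marker $y\ne x_F$,}\label{eq:gap}\\
|\partial_kf-\partial_k\varphi(c^\circ)|\lesssim w/c^\circ_k .\label{eq:grad}
\end{gather}
Recall that $f$ is affine. For $0\le i\le j$, define an affine function on $\R^d$ by
\[
g^i=\frac{v-f(s_1,\dots,s_j)}{w}+\sum_{k>i}\lambda_k\,\frac{s_k-c_k}{c^\circ_k}.
\]
It depends on the parameter $\omega=(c,\lambda_{i+1},\dots,\lambda_j)$. We measure sets of parameters using the uniform probability on $Q$ and Lebesgue measure in $\lambda$.

\smallskip
\emph{Step 4: lifting.} We prove the following statement by downward induction on $i$.

\begin{quote}
$(\ast_i)$ There are $N_i\lesssim1$ and a set $\Omega_i\subset Q\times[-N_i,N_i]^{j-i}$ of measure at least $1/N_i$ with this property. For $\omega\in\Omega_i$, the function $g^i$ has a bar on $L^i_c$ of length at least $1/N_i$, with an endpoint $t_0\in[-N_i,N_i]$ at distance at least $1/N_i$ from $g^i(Y^i_c)$.
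\end{quote}

Let $i=j$ and $c\in Q^*$. On $W_c$ we have $g^j=(v-f(c))/w$. By \eqref{eq:gap}, $|g^j|\ge2$ at all points of $Y^j_c$ and at all nodes other than $x_F(c)$. Choose $a\in[-1,0)$ and $b\in(0,1]$ at distance at least $1/(4\kappa)$ from the heights of all vertices of $L_c$. Since $x_F(c)$ is exposed, some bar has exactly one endpoint in $(a,b]$, and this bar has length at least $1/(4\kappa)$. This proves $(\ast_j)$.

Now assume $(\ast_i)$ with $i\ge1$. For $\omega\in\Omega_i$ we apply Lemma~\ref{lem:lift} to
\[
Z=L^{i-1}_c,\qquad Y^{i-1}_c,\qquad s=(s_i-c_i)/c_i^\circ,\qquad t=g^i,
\]
with $N\ge N_i$ a sufficiently large power of $n$. We check its hypotheses. Note that $Z$, $Y^{i-1}_c$ and $t$ do not depend on $c_i$, and that $|I_i|\gtrsim c_i^\circ$.

For (P1), fix all parameters other than $c_i$. The condition $|s|\ge1/N$ fails for a fraction $\lesssim1/N$ of the values $c_i\in I_i$. The edges of the slices of $Z$ point along vectors $z$ from the second item of the list in Step 1. The number $dt(z)$ is an affine function of $\lambda_{i+1},\dots,\lambda_j$. It is non-constant if $ds_k(z)\ne0$ for some $k>i$, and otherwise it equals $v(z)/w\ne0$. So the rest of (P1) fails only on a null set.

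For (P2), consider an edge with $|dt/ds|>N$. Its point at $s_i=c_i$ has $|t|\le N_i+1$ for a fraction $\lesssim1/N$ of the values $c_i\in I_i$. The implied constants here and in (P1) do not depend on $N$. So we can choose $N\lesssim1$ so large that (P1) and (P2) hold on at least half of $\Omega_i$.

For (P3), take $G^\pm=(G_i^\pm-c_i)/c_i^\circ$. These intervals lie in $\pm(0,10]$ and have length $\gtrsim1$. An edge as in (P3) is the trace of a visible $i$-simplex. By (F3), the affine hull of this simplex is a $Y$-flat. So the line of the edge crosses $\{s=0\}$ at the value of a flat sheet. This point is distant, by $(\ast_i)$.

For (P4), the two points have $|s_i|\le4r_i\le8$. By steadiness, their sheets satisfy $|s_i|\le9$ on all of $Q$. So the crossing point belongs to $Y^i_c$, and it is distant, again by $(\ast_i)$.

Since $t+\lambda_is=g^{i-1}$, Lemma~\ref{lem:lift} and Fubini's theorem give $(\ast_{i-1})$.

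\smallskip
\emph{Step 5: hitting the grid.} Changing $c$ only adds a constant to $g^0$. Let $\Lambda$ be the set of $\lambda\in\R^j$ for which $g^0$ has a critical value on $L$ outside $g^0(Y)$. By $(\ast_0)$, the set $\Lambda\cap[-N_0,N_0]^j$ has measure $\gtrsim1$. By (M2), $\Lambda$ is a union of cells of an arrangement of at most $n^2$ hyperplanes. After removing thin neighborhoods of these hyperplanes, we see that $\Lambda$ contains a ball of radius $\gtrsim1$ with center in $[-N_0,N_0]^j$.

The linear part of $wg^0$ is the functional \eqref{eq:test} with
\[
\mu_k=\lambda_k+\bigl(\partial_k\varphi(c^\circ)-\partial_kf\bigr)c_k^\circ/w .
\]
By \eqref{eq:grad}, $\mu$ is obtained from $\lambda$ by a translation of size $\lesssim1$. None of the constants above depends on $C_0$. So, if $C_0$ is large enough, the translated ball contains an allowed $\mu$. The corresponding functional is non-zero, because $v$ is non-constant on $W_c$. It has the required critical value.
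\end{proof}

\section{The Sufficiency of Polynomially Many Directions}\label{sec:main}

It remains to turn a new critical value into a new vertex, and a complete set of visible vertices into the shape. The first step uses the pigeonhole argument of~\cite[Lemma 7.1]{CMT}.

\begin{lem}\label{lem:vertex}
Let $L\in\cP(d,n,\delta)$, and let $Y$ be a possibly empty set of vertices. Given the diagram of a direction $u$ that has a critical value outside $u(Y)$, we can find a vertex outside $Y$ by querying $dn^2+1$ further directions.
\end{lem}

\begin{proof}
Choose a bar with an endpoint outside $u(Y)$. Let $\eta>0$ be smaller than its length and smaller than the distance from that endpoint to $u(Y)$. Both quantities are known. If $|u'-u|<\eta/4$, then $u'$ and $u$ differ by less than $\eta/4$ on $L$. By the stability theorem~\cite{CEH}, $u'$ also has a critical value outside $u'(Y)$.

Query $dn^2+1$ such directions, any $d$ of which are independent. Call a point $z$ a \emph{candidate} if $u'(z)$ is a critical value for more than $dn$ of them. Every critical value is the height of a vertex, so some vertex outside $Y$ is a candidate. Conversely, a candidate has the same height as one particular vertex in at least $d$ independent directions, so it equals that vertex. Hence we may take any candidate outside $Y$.
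\end{proof}

\begin{thm}\label{thm:main}
For every $d$ there is a constant $C$ with the following property. For all $n\ge2$ and $0<\delta\le1$, there is a deterministic adaptive strategy that determines every polyhedron in $\cP(d,n,\delta)$ from its persistence diagrams in at most
\[
n^C\bigl(\log(2/\delta)\bigr)^d
\]
directions.
\end{thm}

\begin{proof}
Fix $L$ and a triangulation as in the definition of the class. The strategy maintains a set $Y$ of vertices and has three stages.

\smallskip
\emph{(1) Finding the affine hull.} One query tells us whether $L$ is empty. If it is not, Lemma~\ref{lem:vertex} gives a first vertex. Now query a basis of the functionals that are constant on $Y$, together with their negatives. The minimum of a functional on $L$ is a critical value. So either $L\subset\aff Y$, or Lemma~\ref{lem:vertex} gives a new vertex and we repeat. After at most $n$ rounds we have $\aff Y=\aff L$. If this flat is a point, we are done. Otherwise we work inside it, and so we may assume that $Y$ affinely spans $\R^d$.

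\smallskip
\emph{(2) Finding the visible vertices.} Query all the directions in $V(Y)$. If one of them, say $u$, has a critical value outside $u(Y)$, use Lemma~\ref{lem:vertex} to enlarge $Y$, and repeat. There are at most $n$ rounds. At the end, by Proposition~\ref{prop:test}, no simplex is unexplained. In particular, every visible vertex lies in $Y$.

\smallskip
\emph{(3) Interpolating the ECT.} The Euler curve in a direction $u$ is
\[
\chi_u(t)=\sum_\sigma(-1)^{\dim\sigma}\,\mathbf 1\bigl[t\ge\max\nolimits_\sigma u\bigr],
\]
where $\sigma$ runs over the simplices. It is right continuous in $t$, and it depends continuously on $u$ in $L^1_{\mathrm{loc}}$. If $u$ is non-constant on every edge, then by (M3) the curve jumps only at heights of visible vertices. In that case
\begin{equation}\label{eq:ect}
\chi_u(t)=\sum_{y\in Y}m_y\,\mathbf 1[t\ge u(y)]
\end{equation}
for some integers $m_y$ with $|m_y|\le\kappa$.

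Let $U$ be a connected component of the set of directions that are injective on $Y$. For each of the finitely many vectors $m$, the set of $u\in U$ that satisfy \eqref{eq:ect} is closed in $U$. These sets are disjoint and their union is dense. So one of them is all of $U$. We query one direction in each of the $\lesssim1$ components $U$, and read off $m$. By continuity this determines $\chi_u$ for every $u$. The ECT is injective on compact polyhedra (\cite[Theorem 3.5]{CMT}, \cite{GLM}), so $L$ is determined.

\smallskip
By \eqref{eq:size}, the total number of directions is $\lesssim(\log(2/\delta))^d$.
\end{proof}

\begin{cor}\label{cor:bits}
For fixed $d$ and $B\ge1$, the polyhedra that can be triangulated with at most $n$ vertices, all in $\Z^d\cap[-2^B,2^B]^d$, are determined by $n^{O(1)}B^d$ adaptively chosen persistence diagrams.
\end{cor}

\begin{proof}
Rescale by $1/(d2^B)$ and use Example~\ref{ex:lattice}.
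\end{proof}

\section{The Insufficiency of Euler Curves and of Fixed Directions}\label{sec:lower}

We now show that Theorem~\ref{thm:main} has no analogue for the ECT. The obstruction is a thin hollow spindle. From almost every direction it has the same Euler curve as its two tips.

\begin{thm}\label{thm:euler}
There is an absolute constant $c>0$ with the following property. For $d\ge3$ and all small $\delta$, every deterministic adaptive strategy that determines $\cP(d,8,\delta)$ from Euler curves uses at least $c\,\delta^{-1/6}$ directions on some polyhedron. For the class in Corollary~\ref{cor:bits}, with $n=8$ and $B$ large, it uses at least $c\,2^{B/2}$.
\end{thm}

\begin{proof}
We work in $\R^3\subset\R^d$. Let $M\ge3$ be an integer and put $h=1/(100M^2)$. Let $K$ be the union of the origin and the triangle with vertices $(0,0,1)$, $(2,0,1)$, $(0,2,1)$. For $1\le k<M$, the point
\[
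q_k=(k/M,\;k^2/M^2,\;1)
\]
lies in the interior of this triangle. Let $S_k$ be the boundary of the bipyramid with apexes $0$ and $q_k$ and with equatorial vertices
\[
\tfrac12q_k+h(1,0,0),\qquad\tfrac12q_k+h(0,1,0),\qquad\tfrac12q_k-h(1,1,0).
\]
Put $L_k=K\cup S_k$. It has a triangulation with eight vertices, all in $h\Z^3$, and $K\cap S_k=\{0,q_k\}$.

Let $u$ be the restriction of a direction to $\R^3$. A sublevel set of $S_k$ is empty below the minimum of $u$, contractible from the minimum until the maximum, and a $2$-sphere from then on. By inclusion--exclusion, the Euler curve of $L_k$ minus that of $K$ equals
\[
\mathbf 1\bigl[t\ge\min\nolimits_{S_k}u\bigr]+\mathbf 1\bigl[t\ge\max\nolimits_{S_k}u\bigr]-\mathbf 1[t\ge0]-\mathbf 1[t\ge u(q_k)].
\]
If $|u(q_k)|\ge3h|u|$, the two extremes are attained at the two apexes, and this difference vanishes identically.

The inequality $|u(q_k)|<3h|u|$ holds for at most two values of $k$. Otherwise the quadratic $u(x,x^2,1)$ would be smaller than $3h|u|$ in absolute value at three points of $[0,1]$ that are at least $1/M$ apart. Lagrange interpolation would then bound the sum of the absolute values of its coefficients by $3\cdot3h|u|\cdot4M^2<|u|$, which is absurd.

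Now run the strategy on $K$. If it stops after fewer than $(M-1)/2$ queries, then some $L_k$ gives the same answers. After scaling by $1/3$, all these polyhedra lie in $\cP(d,8,(600M^2)^{-3})$, by Example~\ref{ex:lattice} in $\R^3$. After scaling by $1/h$, they have integer coordinates bounded by $200M^2$. Both claims follow by taking $M$ as large as these constraints allow.
\end{proof}

Adaptivity is also essential. The following is a quantitative form of a known observation about nearly straight paths; compare~\cite{FMMSW,FMS}.

\begin{prop}\label{prop:fixed}
Let $d\ge2$. If the persistence diagrams in a fixed set of $m$ directions distinguish all members of $\cP(d,3,\delta)$, then $m>1/(2\delta)$.
\end{prop}

\begin{proof}
Restrict the directions to a coordinate plane. There is a unit vector $z$ in this plane that makes an angle of at least $\pi/(2m)$ with the kernel of each non-zero restriction $u$. So $|u(z)|\ge|u|/m$ for all of them. Let $z^\perp$ be a perpendicular unit vector in the plane. Each $u$ is monotone along the path through $-z$, $z^\perp/(2m)$ and $z$. So this path has the same $m$ diagrams as the segment $[-z,z]$. Both shapes lie in $\cP(d,3,1/(2m))$, and hence $1/(2m)<\delta$.
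\end{proof}

\begin{rmk}[Curved shapes]
The theorem does not extend to semialgebraic sets of bounded complexity. The diagram of a convex set records only the minimum of the height function. So, given finitely many directions, one can cut a small cap off a round disc without changing any of the answers.
\end{rmk}

\section{Future Directions}

We close with three questions that the results above leave open.

\begin{itemize}
\item Can $\delta$ be removed from Theorem~\ref{thm:main} altogether? We know no lower bound for adaptive persistence diagrams that grows as $\delta\to0$. In our proof, $\delta$ is used only to bound the scales $r_1,\dots,r_j$ and $w$ from below. By Theorem~\ref{thm:euler}, no such improvement is possible for Euler curves when $d\ge3$.

\item What is the true exponent of $n$? Ours grows quickly with $d$, in part because the number of sheets is squared at each level. It would be useful to have a test set of practical size in $\R^3$.

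\item We have assumed exact answers. Lemma~\ref{lem:lift} produces bars of a definite length, which suggests that a version for noisy diagrams should exist. Lemma~\ref{lem:vertex} and the notion of a $Y$-flat would both need robust replacements.
\end{itemize}

\end{document}
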